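\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{An upper bound theorem\\ for cells of Poisson hyperplane processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}\,}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Net}{{\mathcal N}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\D}{{\rm d}}
\newcommand{\Ent}{{\sf H}}
\newcommand{\Inf}{{\sf I}}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a convex body in $\R^d$. Those hyperplanes of a stationary Poisson process of intensity $n$ which miss $K$ cut out a random polytope around $K$, the $K$-cell. Its expected number of facets is known to be $O(n^{(d-1)/(d+1)})$, whatever the body and the directional distribution are. We show that the worst-case growth exponent of the number of vertices, and of the total number of faces, is $d/6$, in every dimension $d\ge2$. It is attained by products of approximations of discs and three-dimensional balls. The upper bound holds up to a power of $\log n$, for all moments, and uniformly in the body and the distribution. It extends to arbitrary systems of linear inequalities in which only the right-hand sides are random. The proof combines cap volumes, Tverberg's theorem and entropy.
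\end{abstract}

\section{Introduction}\label{sec1}

A basic question about a random polytope that approximates a convex body is how many faces it has. Accounts of the subject can be found in \cite{Rei10} and \cite[Section 8.2]{SW08}, and for hyperplane models in \cite{HS24}. For the convex hull of $n$ uniform random points in a convex body in $\R^d$, B\'ar\'any \cite{Bar89} showed that all expected face numbers have the same order, which is at most $n^{(d-1)/(d+1)}$. Reitzner \cite{Rei05} found their asymptotics for smooth bodies. Here we consider approximation from outside. Let $\widehat X$ be a stationary Poisson hyperplane process in $\R^d$, $d\ge2$, with intensity $n$ and directional distribution $\varphi$, and let $K$ be a convex body. Every hyperplane of $\widehat X$ that misses $K$ bounds one closed halfspace containing $K$. The intersection of these halfspaces is the {\em $K$-cell}, denoted by $Z_K$ or $Z_K^{(n)}$. We assume throughout that $\varphi$ is not concentrated on a great subsphere, so that $Z_K$ is almost surely a polytope. We write $f_k$ for the number of $k$-faces and $f=f_0+\dots+f_{d-1}$.

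Hug and Schneider \cite[Theorem 7]{HS19} proved that the facet number satisfies
\begin{equation}\label{1.1}
\bE f_{d-1}(Z_K^{(n)})^p=O\big(n^{p\frac{d-1}{d+1}}\big),\qquad p=1,2,\dots,
\end{equation}
for every $K$ with interior points and every $\varphi$. Building on B\"or\"oczky, Fodor and Hug \cite{BFH10}, they also showed that the order of the expectation is attained if $K$ is of class $C^2$ and $\varphi$ has a positive continuous density. For $d\le3$, Euler's relation carries (\ref{1.1}) over to all faces. For $d\ge4$, the best general estimate known to us comes from (\ref{1.1}) and McMullen's upper bound theorem \cite{McM70}. It bounds $\bE f(Z_K^{(n)})$ by a constant times $n^{\lfloor d/2\rfloor(d-1)/(d+1)}$. The analogy with convex hulls would suggest that the true exponent is $(d-1)/(d+1)$ for all faces. Neither exponent is the right one.

\begin{theorem}\label{T1}
Let $K\subset\R^d$ be a convex body, and let $\nu-2$ be the expected number of hyperplanes of $\widehat X$ that meet $K$. Then, for every $p\ge1$,
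$$ \bE f(Z_K)^p\le c(d,p)\big(\nu^{d/6}\log^{6d}\nu\big)^p, $$
where $c(d,p)$ depends only on $d$ and $p$. In particular, $\bE f(Z_K^{(n)})=O(n^{d/6}\log^{6d}n)$ for every $K$ and every $\varphi$.
\end{theorem}

The exponent cannot be lowered, even for the unit ball $B^d$.

\begin{theorem}\label{T2}
For every $d\ge2$ there are a directional distribution $\varphi$ and a constant $c>0$ such that, for $K=B^d$ and all large $n$,
$$ \bE f_k(Z_K^{(n)})\ge c\,n^{d/6},\qquad 0\le k\le 2d/3. $$
\end{theorem}

Thus $d/6$ is the worst-case exponent of $f_k$ for all $k\le2d/3$. It agrees with $(d-1)/(d+1)$ for $d=2,3$ and is larger for $d\ge4$. The number $6$ has a simple origin. If $\varphi$ is concentrated on mutually orthogonal subspaces, the $K$-cell is a product. An $l$-dimensional factor can have $n^{(l-1)/(l+1)}$ vertices, and the exponent per dimension, $(l-1)/(l(l+1))$, attains its maximum $1/6$ at $l=2$ and $l=3$. The content of Theorem \ref{T1} is that no body and no directional distribution, however irregular, gives a larger exponent than these products.

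Together with (\ref{1.1}), the theorems determine the worst-case exponents of all face numbers for $d\le6$. The faces with $2d/3<k<d-1$, which exist only for $d\ge7$, remain open. We also do not know whether a logarithmic factor is needed when $d\ge4$.

Theorem \ref{T1} is deduced from a statement in which the normal vectors are not random at all. We first fix some notation. The scalar product and norm of $\R^d$ are $\langle\cdot\,,\cdot\rangle$ and $|\cdot|$, the unit sphere is $\Sd$, Lebesgue measure is $\lambda$, and $h(K,\cdot)$ is the support function of $K$. We put $[d]=\{1,\dots,d\}$ and $H(u,\tau)=\{x:\langle x,u\rangle=\tau\}$, and $\Ha_K$ is the set of hyperplanes meeting $K$. A stationary Poisson hyperplane process of intensity $\gamma$ has the intensity measure
$$ \Theta=\gamma\int_{\Sd}\int_{\R}\one\{H(u,\tau)\in\cdot\}\,\D\tau\,\varphi(\D u), $$
where $\varphi$ is an even probability measure (see \cite[(4.33)]{SW08}). Hence $\nu=2+\Theta(\Ha_K)=2+2\gamma\int h(K,u)\,\varphi(\D u)$. The symbol $\ll$ denotes an inequality up to a factor that depends only on $d$ and, in moment estimates, on the order of the moment. `Bounded' is used in the same sense when it refers to a number. Parts of a partition may be empty.

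\begin{theorem}\label{T3}
Let $u_1,\dots,u_N\in\Sd$ be arbitrary. Let $\tau_1,\dots,\tau_N$ be independent real random variables, where $\tau_k$ has a density not exceeding $\rho_k$, and let $n\ge\max\{2,\rho_1+\dots+\rho_N\}$. Then the polytope
$$ P=\{x\in[-1,1]^d:\langle x,u_k\rangle\le\tau_k\ \mbox{ for }k=1,\dots,N\} $$
satisfies $\bE f(P)^p\le c(d,p)(n^{d/6}\log^{6d}n)^p$ for every $p\ge1$, where $f(\emptyset)=0$.
\end{theorem}

In the worst case, $N$ inequalities produce of the order of $N^{\lfloor d/2\rfloor}$ vertices. If their right-hand sides are perturbed by independent Gaussian noise of standard deviation $\sigma\le1$, at most $(N/\sigma)^{d/6+o(1)}$ vertices remain in the cube. The exponent in Theorem \ref{T3} is optimal, since a smaller one would carry over to Theorem \ref{T1}.

This is a result of smoothed analysis in the sense of Spielman and Teng \cite{ST04}. Kelner and Spielman \cite{KS06} used perturbations of the right-hand sides to bound two-dimensional shadows. Face numbers of convex hulls of perturbed points were studied by Devillers, Glisse, Goaoc and Thomasse \cite{DGGT16} and by Calka and Yukich \cite{CY21}. In their models the noise is full-dimensional, which in the dual picture perturbs the normal vectors too. Pafis \cite{Paf26} has noted that for general distributions the face numbers of a random convex hull need not have the order suggested by B\'ar\'any's theorem.

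In Section \ref{sec2} we collect facts on caps. They are variants of the technique of Macbeath regions \cite{ELR70, BL88}. Section \ref{sec3} attaches to any $d$ halfspaces a chain of caps, governed by Tverberg partitions into four, three and two parts. Section \ref{sec4} contains the central inequality, Theorem \ref{T4}, which is deterministic. It also yields a bound for simple polytopes (Theorem \ref{T5}). Its proof plays volumes of caps against volumes of normal cones, an idea familiar from \cite{And63, Dud74, AAFM22}. It also uses random sampling in the manner of Clarkson and Shor \cite{CS89}, and an entropy argument related to an inequality of Kaced, Romashchenko and Vereshchagin \cite{KRV18}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{sec5}.

\section{The caps}\label{sec2}

In this section and the next, $L\subset\R^d$ is a convex body with interior points. Inequalities between affine functions are meant to hold on $L$. A positive affine function $g$ defines the norm
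$$ \|h\|_g=\max_{x\in L}|h(x)|/g(x) $$
on the $(d+1)$-dimensional space of affine functions. Let $\G$ be the set of affine functions $g$ with $1\le\min_Lg\le d+1$. For $g\in\G$, the cap
$$ C_g=\{x\in L:g(x)\le d+2\} $$
has interior points.

\begin{lemma}\label{L1}
Let $g\in\G$ attain its minimum on $L$ at $x_0$. Then
$$ \{x\in L:g(x)\le t\}\subset x_0+t(C_g-x_0)\quad\mbox{for }t\ge1, $$
and $\|h\|_g\le2\max_{C_g}|h|$ for every affine function $h$.
\end{lemma}

\begin{proof}
If $x\in L$ and $g(x)\le t$, then $y=x_0+(x-x_0)/t$ lies in $L$, and $g(y)\le g(x_0)+1\le d+2$. This is the inclusion. With $t=g(x)$ we get $|h(x)|=|th(y)-(t-1)h(x_0)|\le2g(x)\max_{C_g}|h|$.
\end{proof}

We call a finite set $\Net\subset\G$ {\em separated} if no two distinct elements $g,g'\in\Net$ satisfy $g/2\le g'\le2g$. (This is separation in Thompson's metric on the cone of positive functions.)

\begin{lemma}\label{L2}
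Let $\Net\subset\G$ be separated.

\noindent{\rm (a)} If $h$ is a positive affine function and $\Lambda\ge1$, then at most $c(d,\Lambda)$ elements $g\in\Net$ satisfy $h/\Lambda\le g\le\Lambda h$.

\noindent{\rm (b)} $\sum_{g\in\Net}\lambda(C_g)\ll\lambda\big(\bigcup_{g\in\Net}C_g\big)$.
\end{lemma}

\begin{proof}
(a) The elements in question satisfy $\|g\|_h\le\Lambda$. If two of them have $\|g-g'\|_h\le1/(2\Lambda)$, then $|g-g'|\le\frac12\min\{g,g'\}$, so they coincide. A comparison of volumes in the space of affine functions gives the assertion.

(b) By John's theorem there are a point $x_1$ and an origin-symmetric ellipsoid $E$ with $x_1+E\subset C_g\subset x_1+dE$. Put $E_g=x_1+\frac12E$, so that $\lambda(C_g)\ll\lambda(E_g)$. An affine function $h\ge0$ satisfies $|h(x_1+e)-h(x_1)|\le h(x_1)$ for $e\in E$. Hence
$$ \max_{C_g}h\le(d+1)h(x_1)\le2(d+1)\min_{E_g}h. $$
If $E_g$ meets $E_{g'}$, we apply this to $h=g'$ and obtain $g'\le4(d+1)(d+2)g$ from Lemma \ref{L1}. The same holds with $g$ and $g'$ interchanged. By (a), every point lies in a bounded number of the sets $E_g$.
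\end{proof}

The next lemma bounds the volume of the set where several transversal inequalities are almost tight. The number of inequalities does not enter.

\begin{lemma}\label{L3}
Let $\Lambda\ge1$, $0\le r\le d$ and $\delta_1,\dots,\delta_r>0$, and let $M\subset\Lambda B^d$ be compact. Let $\mathcal Y$ be a finite set of $r$-tuples $y=(y_1,\dots,y_r)$ of affine functions that are nonnegative on $M$ and satisfy
$$ \Lambda^{-1}|\xi|\le\Big|\sum_{i=1}^r\xi_i\nabla y_i\Big|\le\Lambda|\xi|\quad\mbox{for }\xi\in\R^r. $$
Then $X=\bigcup_{y\in\mathcal Y}\{x\in M:y_i(x)\le\delta_i\mbox{ for }i\le r\}$ has volume at most $c(d,\Lambda)\,\delta_1\cdots\delta_r$.
\end{lemma}

\begin{proof}
After splitting $\mathcal Y$ into at most $c(d,\Lambda)$ parts, we may assume that $|\nabla y_i-\nabla y_i^0|\le1/(2d\Lambda)$ for all $y\in\mathcal Y$ and all $i$, where $y^0\in\mathcal Y$ is fixed. Let $e_{r+1},\dots,e_d$ be an orthonormal basis of the orthogonal complement of the vectors $\nabla y_i^0$, and put
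$$ \Psi(x)=\Big(\min_{y\in\mathcal Y}y_1(x),\dots,\min_{y\in\mathcal Y}y_r(x),\langle x,e_{r+1}\rangle,\dots,\langle x,e_d\rangle\Big). $$
Let $\Psi_0$ be the affine map obtained by using $y^0$ alone. Then $|\Psi_0(x)-\Psi_0(x')|\ge|x-x'|/\Lambda$, and $\Psi-\Psi_0$ has Lipschitz constant at most $1/(2\Lambda)$. So $\Psi$ is injective, and its inverse has Lipschitz constant at most $2\Lambda$. It remains to note that $\Psi(X)\subset\prod_i[0,\delta_i]\times[-\Lambda,\Lambda]^{d-r}$.
\end{proof}

\section{The Tverberg partitions}\label{sec3}

We quote two classical theorems. By Tverberg \cite{Tve66}, any $(l-1)r+1$ points of an $(r-1)$-dimensional real affine space can be partitioned into $l$ parts whose convex hulls have a common point. By Horn \cite{Hor55}, a finite family of vectors can be partitioned into $q$ linearly independent subfamilies if every subfamily $S$ satisfies $|S|\le q\dim\operatorname{lin}S$. Together they give the following alternative.

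\begin{lemma}\label{L4}
For $l\ge2$ and $\eta>0$ there is $\delta=\delta(d,l,\eta)\in(0,1)$ with the following property. If $J\subset[d]$ and $(y_i)_{i\in J}$ are vectors in the unit ball of a $(d+1)$-dimensional normed space, then at least one of these statements holds.

\noindent{\rm (a)} There are a partition $A_1,\dots,A_l$ of $J$ and numbers $r_i\in[0,1]$ with $\max_ir_i=1$ such that the $l$ sums $\sum_{i\in A_j}r_iy_i$ have mutual distances at most $\eta$.

\noindent{\rm (b)} The set $J$ can be partitioned into $l-1$ parts $I$, each satisfying $\|\sum_{i\in I}\xi_iy_i\|\ge\delta\max_{i\in I}|\xi_i|$ for all $\xi\in\R^I$.
\end{lemma}

\begin{proof}
By John's theorem it suffices to treat the Euclidean norm. If the assertion is false, there is a convergent sequence of families, with a fixed nonempty $J$, for which (a) fails and (b) fails with $\delta\to0$. The limit family $(y_i)$ does not satisfy (a) with $\eta=0$. In particular, no nontrivial nonnegative combination of the $y_i$ vanishes, as the choice $A_1=J$ shows. Hence some linear form is positive on all $y_i$, and positive multiples of the $y_i$ lie in a hyperplane missing the origin.

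If more than $(l-1)r$ of the $y_i$ spanned a space of dimension $r$, Tverberg's theorem would give (a) with $\eta=0$. So Horn's theorem applies, and the limit family splits into $l-1$ independent subfamilies. The same partition gives (b), with a fixed $\delta>0$, for all but finitely many members of the sequence. This is a contradiction.
\end{proof}

Now let $z_1,\dots,z_d$ be affine functions that are nonnegative on $L$. For $a\in[0,1]^d$ put
$$ g_a=1+a_1z_1+\dots+a_dz_d. $$
As $a$ increases, the sublevel sets of $g_a$ shrink. The idea is to increase $a$ for as long as $g_a$ can be recovered, up to a constant factor, from each of $l$ disjoint groups of the $z_i$. When this is no longer possible, many of the $z_i$ are transversal. Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{L5}
There are $\eta,\delta\in(0,1)$, depending only on $d$, such that the following holds. For any affine functions $z_1,\dots,z_d\ge0$ there are vectors $(1,\dots,1)=a^1\ge a^2\ge a^3\ge a^4$ with
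$$ a_i^4\ge\eta/\max\{1,\max_Lz_i\},\qquad i\in[d], $$
such that for $l=2,3,4$ the vector $a=a^l$ has the following properties.

\noindent{\rm (a)} There is a partition $A_1,\dots,A_l$ of $[d]$ with
$$ \eta g_a\le1+\sum_{i\in A_j}a_iz_i,\qquad j=1,\dots,l. $$
{\rm (b)} The set $\{i:a_i\le1/2\}$ can be partitioned into $l-1$ parts $I$, each satisfying
$$ \Big\|\sum_{i\in I}\xi_ia_iz_i\Big\|_{g_a}\ge\delta\max_{i\in I}|\xi_i|\quad\mbox{for all }\xi\in\R^I. $$
\end{lemma}

\begin{proof}
Define a decreasing sequence by $\vartheta_0=1$ and $\vartheta_{\mu+1}=\frac14(1+d/\vartheta_\mu)^{-d}$, and let $\eta=\vartheta_{d^2+1}$. Call $s\in[0,1]^d$ an {\em $l$-relation for $a$} if there is a partition $A_1,\dots,A_l$ of $[d]$ with
$$ \Big|\sum_{i\in A_j}s_iz_i-\sum_{i\in A_{j'}}s_iz_i\Big|\le\eta g_a\quad\mbox{for all }j,j'. $$
The $l$-relations for $a$ form a nonempty compact set. Let $\Gamma_l(a)\in[0,1]^d$ be its coordinatewise maximum. The map $\Gamma_l$ is increasing, since $g_a$ increases with $a$. Let $a^l$ be the coordinatewise supremum of all $a$ with $a\le\Gamma_l(a)$. The usual Knaster--Tarski argument applies: monotonicity gives $a^l\le\Gamma_l(a^l)$, hence $\Gamma_l(a^l)\le\Gamma_l(\Gamma_l(a^l))$, and therefore
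$$ \Gamma_l(a^l)=a^l. $$
From an $(l+1)$-relation we obtain an $l$-relation with the same $i$th coordinate by setting $s=0$ on a part not containing $i$. Thus $\Gamma_{l+1}\le\Gamma_l$ and $a^{l+1}\le a^l$. The vector with $i$th coordinate $\eta/\max\{1,\max_Lz_i\}$ and all others zero is always an $l$-relation. This gives the lower bound for $a_i^4$.

Fix $l\in\{2,3,4\}$ and write $a=a^l$, $g=g_a$ and $y_i=a_iz_i$. To prove (b), apply Lemma \ref{L4}, with $\eta/2$ and the norm $\|\cdot\|_g$, to the $y_i$ with $i\in J=\{i:a_i\le1/2\}$. In case (a) of that lemma, $s_i=2r_ia_i$ for $i\in J$ and $s_i=0$ otherwise would define an $l$-relation with $s_i=2a_i>a_i$ for some $i$. This contradicts $\Gamma_l(a)=a$, so (b) holds.

To prove (a), choose for each $k\in[d]$ an $l$-relation $s^k$ with $s^k_k=a_k$, and let $A_1^k,\dots,A_l^k$ be its partition. We merge these $d$ partitions into one. The $d^2$ numbers $r_i^k=s_i^k/a_i$ lie in $[0,1]$, and they avoid one of the $d^2+1$ intervals $[\vartheta_{\mu+1},\vartheta_\mu)$, $0\le\mu\le d^2$. Call this interval $[\varepsilon,\vartheta)$, and note that $\eta\le\varepsilon\le1/4$. Put $S_k=\{i:r_i^k\ge\vartheta\}$, so that $k\in S_k$. We place $i$ in $A_j$ if $i\in A_j^k$ for the smallest $k$ with $i\in S_k$.

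Fix $j$, and let $h=\sum_{i\in A_j}y_i$. Let $Y_k$ be the sum of the $y_i$ with $i\in S_1\cup\dots\cup S_k$, and $Y_0=0$. An index $\iota\in A_j^k$ has $r_\iota^k<\varepsilon$, or belongs to $S_1\cup\dots\cup S_{k-1}$, or belongs to $A_j$. For $i\in S_k$, a comparison of the part containing $i$ with $A_j^k$ therefore gives
$$ \vartheta y_i\le\sum_{\iota\in A_j^k}r_\iota^ky_\iota+\eta g\le Y_{k-1}+h+2\varepsilon g. $$
Consequently,
$$ Y_k+h+2\varepsilon g\le(1+d/\vartheta)(Y_{k-1}+h+2\varepsilon g). $$
Since $(1+d/\vartheta)^d=1/(4\varepsilon)$, we arrive at $g-1=Y_d\le h/(4\varepsilon)+g/2$. Thus $g\le2+h/(2\varepsilon)\le(1+h)/\eta$.
\end{proof}

\section{The weighted vertex number}\label{sec4}

Let $L\subset\R^d$ be a convex body with interior points, and let $z_1,\dots,z_N$ be affine functions that are nonnegative on $L$. For $v=(v_1,\dots,v_d)\in[N]^d$ put
$$ L_v=\{x\in L:z_{v_1}(x)\le1,\dots,z_{v_d}(x)\le1\},\qquad D_v=|\det(\nabla z_{v_1},\dots,\nabla z_{v_d})|, $$
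and $\beta(v)=D_v\lambda(L_v)$. If $D_v>0$ and $U_1,\dots,U_N$ are independent and uniform in $[0,1]$, then $\beta(v)$ is the probability that the $d$ hyperplanes $\{z_{v_i}=U_{v_i}\}$ meet in a point of $L$. In particular, $\beta(v)\le1$.

\begin{theorem}\label{T4}
Suppose that each point of $L$ satisfies at most $m$ of the inequalities $z_k\le1$, where $m\ge1$. Let $w_k=\max\{1,\max_Lz_k\}$ and $n\ge\max\{2,w_1+\dots+w_N\}$. Then
$$ \sum_{v\in[N]^d}\beta(v)\ll m^{5d/6}\,n^{d/6}\log^{4d}n. $$
\end{theorem}

The proof rests on two lemmas, for which we first sort the tuples. We only consider $v$ with $\beta(v)>0$, and for each of them we fix a point $x_v\in L_v$. Apply Lemma \ref{L5} to $z_{v_1},\dots,z_{v_d}$, and put $a_i^5=\eta/w_{v_i}$. For $l=1,\dots,5$, let $\alpha_i^l$ be the largest integer power of $2$ not exceeding $a_i^l$. Then
$$ 1=\alpha_i^1\ge\alpha_i^2\ge\dots\ge\alpha_i^5\ge\eta/(2n). $$
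Define
$$ y_{v,i}^l=\alpha_i^lz_{v_i},\qquad g_v^l=1+\sum_{i=1}^dy_{v,i}^l,\qquad \Pi_l=\prod_{i=1}^d\frac1{\alpha_i^l},\qquad R_l=\frac{\Pi_{l+1}}{\Pi_l}\quad(l\le4). $$
Since $g_v^l(x_v)\le d+1$, we have $g_v^l\in\G$. For $l=2,3,4$, Lemma \ref{L5}(a) provides a partition $A_1^l,\dots,A_l^l$ of $[d]$ with
\begin{equation}\label{4.1}
\frac\eta2\,g_v^l\le1+\sum_{i\in A_j^l}y_{v,i}^l,\qquad j=1,\dots,l.
\end{equation}
Among the $l-1$ parts $I$ in Lemma \ref{L5}(b), choose one for which $\prod_{i\in I}\alpha_i^l/\alpha_i^{l-1}$ is smallest. Remove from it the indices with $a_i^l>\delta/(4d)$, and call the result $I_l$. For the removed indices, and for those with $a_i^l>1/2$, the ratio $\alpha_i^{l-1}/\alpha_i^l$ is bounded. Hence
\begin{equation}\label{4.2}
\prod_{i\in I_l}\frac{\alpha_i^l}{\alpha_i^{l-1}}\ll R_{l-1}^{-1/(l-1)}.
\end{equation}
Rounding changes the constant in Lemma \ref{L5}(b) by at most a factor $2$, and $0\le y_{v,i}^l(x_v)\le\delta/(4d)$ for $i\in I_l$. Therefore
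\begin{equation}\label{4.3}
\Big\|\sum_{i\in I_l}\xi_i\big(y_{v,i}^l-y_{v,i}^l(x_v)\big)\Big\|_{g_v^l}\ge\frac\delta4\max_{i\in I_l}|\xi_i|.
\end{equation}
We also put $I_5=\emptyset$.

The numbers $\alpha_i^l$, the partitions $(A_j^l)$ and the sets $I_l$ constitute the {\em type} of $v$. There are $\ll\log^{4d}n$ types. From now on, $\V$ is the set of tuples of one fixed type, assumed nonempty, and
$$ T=\sum_{v\in\V}\beta(v). $$
Let $N_i$ be the number of values that $v_i$ takes on $\V$. Each such value has $w_{v_i}>\eta/(2\alpha_i^5)$, so
\begin{equation}\label{4.4}
N_1\cdots N_d\ll n^d/\Pi_5.
\end{equation}
Let $\Net$ be a maximal separated subset of $\{g_v^l:v\in\V,\ 1\le l\le5\}$. For each $v$ and $l$, choose $q_l(v)\in\Net$ with $q_l(v)/2\le g_v^l\le2q_l(v)$, and put
$$ \V_l(g)=\{v\in\V:q_l(v)=g\},\qquad M_l=\max_{g\in\Net}\sum_{v\in\V_l(g)}\beta(v). $$

\begin{lemma}\label{L6}
We have
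$$ M_2\ll m^d,\quad M_3\ll m^dR_2^{1/4},\quad M_4\ll m^dR_2^{1/4}R_3^{1/3},\quad T\ll m^dR_2^{1/4}R_3^{1/3}R_4^{1/2}. $$
\end{lemma}

\begin{proof}
Put $G_1=1$, $G_l=G_{l-1}R_{l-1}^{-1/(l-1)}$ for $l=2,3,4$, and $G_5=G_4$. We show that, for $g\in\Net$ and $1\le l\le5$,
\begin{align}
\sum_{v\in\V_l(g)}\lambda(L_v)&\ll m^dG_l\,\lambda(C_g),\label{4.5}\\
\sum_{v\in\V_l(g)}\beta(v)D_v&\ll m^d\,\Pi_l/\lambda(C_g).\label{4.6}
\end{align}
Both statements are affine invariant. For a given $g$, we may therefore assume that $B^d\subset C_g\subset dB^d$. Then Lemma \ref{L1} gives
\begin{equation}\label{4.7}
|x|\le3d\,g(x)\quad\mbox{for }x\in L.
\end{equation}
For $v\in\V_l(g)$ we have $0\le y_{v,i}^l\le2(d+2)$ on $B^d$, and hence $|\nabla y_{v,i}^l|\ll1$.

We prove (\ref{4.5}) by induction on $l$. For $v\in\V_1(g)$ we have $g\le2g_v^1\le2(d+1)$ on $L_v$. So these sets $L_v$ lie in a ball of bounded radius, and each point lies in at most $m^d$ of them. This settles $l=1$.

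Let $l\ge2$ and $\Net'=\{q_{l-1}(v):v\in\V_l(g)\}$. The induction hypothesis and Lemma \ref{L2}(b) yield
$$ \sum_{v\in\V_l(g)}\lambda(L_v)\ll m^dG_{l-1}\sum_{g'\in\Net'}\lambda(C_{g'})\ll m^dG_{l-1}\,\lambda\Big(\bigcup_{g'\in\Net'}C_{g'}\Big). $$
If $x$ lies in this union, then $g_v^{l-1}(x)\le2(d+2)$ for some $v\in\V_l(g)$. Since $g\le2g_v^l\le2g_v^{l-1}$, it follows that
$$ g(x)\le4(d+2)\quad\mbox{and}\quad y_{v,i}^l(x)\le2(d+2)\,\alpha_i^l/\alpha_i^{l-1}\quad\mbox{for }i\in I_l. $$
The function $h$ inside the norm in (\ref{4.3}) vanishes at $x_v$, and $|x_v|\ll1$ by (\ref{4.7}). So Lemma \ref{L1} gives
$$ \|h\|_{g_v^l}\le2\|h\|_g\le4\max_{C_g}|h|\ll|\nabla h|. $$
Thus Lemma \ref{L3} applies, with a bounded $\Lambda$, to the set $\{x\in L:g(x)\le4(d+2)\}$ and the tuples $(y_{v,i}^l)_{i\in I_l}$, $v\in\V_l(g)$. By (\ref{4.2}), the union has volume $\ll G_l/G_{l-1}$. For $l=5$ this is the case $r=0$ of that lemma. This proves (\ref{4.5}).

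For (\ref{4.6}), retain each index $k\in[N]$ with probability $1/(2m)$, and choose $U_k$ uniformly in $[0,1]$, all independently. Consider the polyhedron
$$ P=\{x\in\R^d:z_k(x)\ge U_k\mbox{ for all retained }k\}. $$
Call $v$ {\em realized} if $v_1,\dots,v_d$ are retained, the solution $x$ of the equations $z_{v_i}(x)=U_{v_i}$ lies in $L$, and no other index $k$ with $z_k(x)\le1$ is retained. This has probability at least $\frac12(2m)^{-d}\beta(v)$. In that case $x$ is a vertex of $P$ at which exactly the inequalities $v_1,\dots,v_d$ are tight. The simplex
$$ \operatorname{conv}\{o,\nabla y_{v,1}^l,\dots,\nabla y_{v,d}^l\} $$
then lies in the inner normal cone of $P$ at $x$. It has volume $D_v/(d!\,\Pi_l)$, and for $v\in\V_l(g)$ it lies in a ball of bounded radius about the origin $o$. Normal cones at distinct vertices have disjoint interiors, and a vertex belongs to at most $d!$ realized tuples. So the sum of $D_v$ over the realized $v\in\V_l(g)$ is $\ll\Pi_l$. Taking expectations, we get (\ref{4.6}).

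Since $\beta(v)^2=\lambda(L_v)\cdot\beta(v)D_v$, the Cauchy--Schwarz inequality gives $M_l\ll m^d(\Pi_lG_l)^{1/2}$. With $\Pi_l=R_1\cdots R_{l-1}$ we find
$$ \Pi_2G_2=1,\quad\Pi_3G_3=R_2^{1/2},\quad\Pi_4G_4=R_2^{1/2}R_3^{2/3},\quad\Pi_5G_5=R_2^{1/2}R_3^{2/3}R_4. $$
Finally, $1\le g_v^5\le d+1$. By Lemma \ref{L2}(a), $q_5$ takes a bounded number of values, so $T\ll M_5$.
\end{proof}

By (\ref{4.1}), the function $q_l(v)$ can be recovered from $l$ disjoint groups of entries of $v$. The following lemma turns this redundancy into an inequality. We use the Shannon entropy $\Ent$ and the mutual information $\Inf$, with natural logarithms, and write $O(1)$ for bounded terms.

\begin{lemma}\label{L7}
We have $T^4\ll N_1\cdots N_d\,M_2M_3M_4$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\eta/(16d)$. For each $g\in\Net$, fix an $\varepsilon$-net of bounded cardinality of the ball $\{h:\|h\|_g\le2\}$. For $l=2,3,4$, give $v\in\V$ a {\em label}
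$$ Q_l(v)=(g,h_1,\dots,h_d), $$
where $g=q_l(v)$ and $h_i$ is a point of this net with $\|y_{v,i}^l-h_i\|_g\le\varepsilon$.

Fix $l$ and one part $A=A_j^l$. Call a label {\em compatible} with $(k_i)_{i\in A}$ if it occurs and if for each $i\in A$ some tuple with this label has $i$th entry $k_i$. These tuples may be different for different $i$. We claim that each $(k_i)_{i\in A}$ is compatible with a bounded number of labels. Indeed, let $v$ have a compatible label, with first component $g$. Then $\|\alpha_i^lz_{k_i}-y_{v,i}^l\|_g\le2\varepsilon$ for $i\in A$. By (\ref{4.1}), the function $1+\sum_{i\in A}y_{v,i}^l$ lies between $\eta g/4$ and $2g$. Hence
$$ \frac\eta8\,g\le1+\sum_{i\in A}\alpha_i^lz_{k_i}\le3g. $$
Lemma \ref{L2}(a) leaves a bounded number of choices for $g$, and the claim follows.

Let $V=(V_1,\dots,V_d)$ be any random element of $\V$, and let $Q=Q_l(V)$. Given $Q$, choose $V_i'$, $i\in A$, independently, each with the conditional distribution of $V_i$. Then $Q$ is compatible with $V_A'=(V_i')_{i\in A}$, so $\Ent(Q\mid V_A')=O(1)$. Therefore
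\begin{align*}
\Ent(Q)&\le\Inf(V_A';Q)+O(1)=\Ent(V_A')-\sum_{i\in A}\Ent(V_i'\mid Q)+O(1)\\
&\le\sum_{i\in A}\Inf(V_i;Q)+O(1).
\end{align*}
Summation over the $l$ parts gives
\begin{equation}\label{4.8}
l\,\Ent(Q)\le\sum_{i=1}^d\Inf(V_i;Q)+O(1),
\end{equation}
uniformly in the distribution of $V$.

Now let $\bP(V=v)=\beta(v)/T$. Put $Q_1=V$ and $Q_l=Q_l(V)$ for $l=2,3,4$, and write $Q_{>l}=(Q_{l+1},\dots,Q_4)$. Applying (\ref{4.8}) conditionally on $Q_{>l}$, we obtain
$$ l\,\Ent(Q_l\mid Q_{>l})\le\sum_{i=1}^d\Inf(V_i;Q_l\mid Q_{>l})+O(1),\qquad l=2,3,4. $$
For $l=1$ the same inequality holds by subadditivity of entropy. We add the four inequalities and use the chain rule on both sides. The result is
$$ \sum_{l=1}^4\Ent(Q_l,\dots,Q_4)\le\sum_{i=1}^d\Ent(V_i)+O(1)\le\log(N_1\cdots N_d)+O(1). $$
No value of $Q_1$ has probability greater than $1/T$, because $\beta\le1$. For $l\ge2$, no value of $Q_l$ has probability greater than $M_l/T$. So the left side is at least $\log\big(T^4/(M_2M_3M_4)\big)$.
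\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We multiply the inequality of Lemma \ref{L7} by $T^2$ and insert the four estimates of Lemma \ref{L6}. The exponents of $R_2$, $R_3$ and $R_4$ add up to $\frac14+\frac14+\frac12$, to $\frac13+\frac23$ and to $1$, respectively. Thus
$$ T^6\ll m^{5d}N_1\cdots N_d\,R_2R_3R_4\le m^{5d}N_1\cdots N_d\,\Pi_5\ll m^{5d}n^d, $$
by (\ref{4.4}). Summation over the types completes the proof.
\end{proof}

We give two consequences. For a facet $F$ of a polytope, let $\kappa(F)$ be the ratio of the largest to the smallest positive distance of a vertex from the hyperplane of $F$. For a lattice polytope, $\kappa(F)$ is at most the width of the polytope with respect to the primitive normal vector of $F$.

\begin{theorem}\label{T5}
If $P$ is a simple $d$-polytope and $n=\sum_F\kappa(F)$, then $f_0(P)\ll n^{d/6}\log^{4d}n$.
\end{theorem}

\begin{proof}
Take $L=P$. Let $z_F\ge0$ be the affine function that vanishes on $F$ and has $2$ as its smallest positive value at a vertex, so that $\max_Pz_F=2\kappa(F)$. Write $x\in P$ as a convex combination of vertices. If $z_F(x)\le1$, the vertices of $F$ have total weight at least $1/2$. Each vertex lies in $d$ facets, so we may take $m=2d$. If $v$ lists the facets at a vertex, the map $(z_{v_1},\dots,z_{v_d})$ sends $P$ onto a set containing the standard simplex, as one sees from the $d$ adjacent vertices. Hence $\beta(v)\ge1/d!$, and Theorem \ref{T4} applies.
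\end{proof}

For even $d$, the product of $d/2$ regular $N$-gons has $N^{d/2}$ vertices and $n\ll N^3$, so the exponent is sharp here too. The second consequence is the one we need for random polytopes.

\begin{lemma}\label{L8}
Let $z_1,\dots,z_N$ be affine functions such that $P=\{x:z_k(x)\ge0\ \forall k\}$ is nonempty and compact, and put $P^+=\{x:z_k(x)\ge-1\ \forall k\}$. Suppose that each point of $P^+$ satisfies at most $m$ of the inequalities $z_k\le1$, and let $S\ge2+\sum_k(1+\max_{P^+}z_k)$. Then
$$ f_0(P)\ll m^{11d/6}S^{d/6}\log^{4d}S. $$
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_N$ be independent and uniform in $[0,1/d]$, and put $P_U=\{x:z_k(x)\ge-U_k\ \forall k\}$. Then $P\subset P_U\subset P^+$. We apply Theorem \ref{T4} to $L=P^+$, which is compact and has interior points, and to the functions $(z_k+1)/2$. If $D_v>0$, the hyperplanes $\{z_{v_i}=-U_{v_i}\}$ meet in $L$ with probability at most $(2d)^d\beta(v)$. Hence
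$$ \bE f_0(P_U)\ll m^{5d/6}S^{d/6}\log^{4d}S. $$
For each vertex of $P$, choose a set $I$ of $d$ tight inequalities that determine it, and a vertex $x$ of $P_U$ at which $\sum_{i\in I}z_i$ is minimal. The minimum is at most $0$, and all summands are at least $-1/d$. So $z_i(x)\le1$ for $i\in I$. A given $x$ therefore arises from at most $m^d$ sets $I$, and $f_0(P)\le m^df_0(P_U)$.
\end{proof}

\section{The face numbers}\label{sec5}

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\psi(n)=n^{d/6}\log^{6d}n$.

\begin{proof}[Proof of Theorem \ref{T3}]
Almost surely, no $d+1$ of the hyperplanes $H(u_k,\tau_k)$ and the facet hyperplanes of the cube have a common point. Thus $f(P)\le2^df_0(P)$.

The distribution function $F_k$ of $\tau_k$ has Lipschitz constant at most $\rho_k$, and $\xi_k=F_k(\tau_k)$ is uniform in $[0,1]$. Put
$$ t_k=\frac{\xi_k}{2\rho_k}+\frac1n,\qquad z_k(x)=\frac{\tau_k-\langle x,u_k\rangle}{t_k},\qquad J=\{k:|\tau_k|\le2\sqrt d\}. $$
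On the event $\{P\ne\emptyset\}$, every $k\notin J$ has $\tau_k>2\sqrt d$, so $z_k>0$ on $[-2,2]^d$. On this event we apply Lemma \ref{L8} to the functions $z_k$, $k\in J$, and the $2d$ functions $1\pm x_i$. Then $P^+\subset[-2,2]^d$, and $z_k\ge-1$ holds on $P^+$ for all $k\in[N]$. Let $m$ be the smallest admissible number in that lemma, and let $m=1$ if $P=\emptyset$. We may take
$$ S=2+8d+\sum_{k=1}^NX_k,\qquad X_k=\one\{k\in J\}\big(1+4\sqrt d/t_k\big). $$
We claim that, for every $q\ge1$,
\begin{equation}\label{5.1}
\|S\|_q\ll n\log n,\qquad\|m\|_q\ll\log n.
\end{equation}
Since $\log S\le\log(n\log n)+S/(n\log n)$, this also gives $\|\log S\|_q\ll\log n$. The theorem then follows from Lemma \ref{L8} and H\"older's inequality, because $11d/6+d/6+4d=6d$.

The $X_k$ are independent and satisfy $0\le X_k\le5\sqrt d\,n$. We have $\bP(k\in J)\le4\sqrt d\,\rho_k$, and $t_k\ge1/n$ has a density not exceeding $2\rho_k$. Hence
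$$ \bE X_k\ll\bP(k\in J)+\bE\big[t_k^{-1}\one\{t_k\le1\}\big]\ll\rho_k\log n. $$
Using $e^s\le1+2s$ for $s\in[0,1]$, we get $\log\bE\exp\big(\sum_kX_k/(5\sqrt d\,n)\big)\ll\log n$. Markov's inequality gives the first part of (\ref{5.1}).

For the second part, fix a $(1/n)$-net of $[-2,2]^d$ with $\ll n^d$ points. For a net point $x'$, put
$$ p_k=F_k(\langle x',u_k\rangle),\qquad b_k=\tfrac23\max\{p_k-2\rho_k/n,0\}. $$
Suppose that $x\in P^+$ and $|x-x'|\le1/n$. From $z_k(x)\ge-1$ we get $\langle x',u_k\rangle\le\tau_k+t_k+1/n$, hence $p_k\le\frac32\xi_k+2\rho_k/n$, and so $\xi_k\ge b_k$. If $z_k(x)\le1$, then $\tau_k\le\langle x',u_k\rangle+t_k+1/n$, hence $\xi_k\le p_k+\frac12\xi_k+2\rho_k/n$, and so $\xi_k\le3b_k+8\rho_k/n$. Therefore, on $\{P\ne\emptyset\}$,
$$ (3/2)^{m-2d}\le\sum_{x'}\prod_{k=1}^N\one\{\xi_k\ge b_k\}\,(3/2)^{\one\{\xi_k\le3b_k+8\rho_k/n\}}. $$
The factors of each product are independent, and the $k$th has expectation at most
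$$ 1-b_k+\tfrac12(2b_k+8\rho_k/n)=1+4\rho_k/n. $$
So each product has expectation at most $e^4$. Thus $\bE(3/2)^m\ll n^d$, which gives the second part of (\ref{5.1}).
\end{proof}

To make the constant in Theorem \ref{T1} independent of $K$ and $\varphi$, we first normalize the process.

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $o\in K$. Since $\varphi$ is not concentrated on a great subsphere,
$$ \|x\|=\Theta(\Ha_{[o,x]})=\gamma\int_{\Sd}|\langle x,u\rangle|\,\varphi(\D u) $$
is a norm. A regular linear map takes $\widehat X$ to another stationary Poisson hyperplane process. Applied to both $\widehat X$ and $K$, it preserves $\nu$ and $f(Z_K)$. By John's theorem we may therefore assume that $\nu|x|\le\|x\|\le\sqrt d\,\nu|x|$ for all $x$. For $x\in K$ we have $\|x\|\le\nu$, so $K\subset B^d$. Summing $\|e_i\|$ over an orthonormal basis shows that $\gamma\le d^{3/2}\nu$.

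Let $r_0=\lceil8d^{3/2}\rceil$ and $r\ge r_0$. Fix an $(r/r_0)$-net of bounded cardinality of the sphere $r\Sd$. If $Z_K\not\subset rB^d$, then $Z_K$ contains a point of that sphere. For some net point $y$, the process then has no hyperplane $H(u,\tau)$ with $1<\tau<\langle y,u\rangle-r/r_0$. These hyperplanes have $\Theta$-measure at least
$$ \|y\|-2\gamma(r/r_0+1)\ge\nu r-4d^{3/2}\nu r/r_0\ge\nu r/2\ge r. $$
Consequently,
\begin{equation}\label{5.2}
\bP(Z_K\not\subset rB^d)\ll e^{-r}\quad\mbox{for }r\ge r_0.
\end{equation}

The polytope $Z(r)=Z_K\cap[-r,r]^d$ is determined by the hyperplanes $H(u,\tau)$ of the process with $h(K,u)<\tau\le h(K,u)+\sqrt d\,r$. Their number $N$ has a Poisson distribution with mean $2\sqrt d\,r\gamma\ll r\nu$. Given $N$ and the normal vectors, the numbers $\tau/r$ are independent and uniform in intervals of length $\sqrt d$. So Theorem \ref{T3} applies conditionally to $r^{-1}Z(r)$, with $n=N+2$. Since $\psi(N+2)\ll(1+N/\nu)^{7d}\psi(\nu)$, we obtain
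$$ \|f(Z(r))\|_{2p}\ll r^{7d}\psi(\nu). $$
Let $R$ be the smallest integer $r\ge r_0$ with $Z_K\subset rB^d$. Then $Z_K=Z(R)$. By the Cauchy--Schwarz inequality and (\ref{5.2}),
$$ \bE f(Z_K)^p\le\sum_{r\ge r_0}\|f(Z(r))\|_{2p}^p\,\bP(R=r)^{1/2}\ll\psi(\nu)^p\sum_{r\ge r_0}r^{7dp}e^{-r/2}\ll\psi(\nu)^p. $$
\end{proof}

For the lower bound we use the following case of \cite[Theorem 8]{HS19}. If $K$ is a ball in $\R^l$, $l\ge2$, and the process is isotropic, then $n^{-(l-1)/(l+1)}\,\bE f_{l-1}(Z_K^{(n)})$ has a positive limit as $n\to\infty$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $j=\lceil d/3\rceil$, and write $d=d_1+\dots+d_j$ with $d_i\in\{2,3\}$. Decompose $\R^d$ orthogonally into subspaces $E_i$ of dimensions $d_i$. Let $\varphi$ be the average of the uniform distributions on the $j$ spheres $\Sd\cap E_i$.

The hyperplanes with normal vector in $E_i$ induce in $E_i$ an isotropic stationary Poisson hyperplane process of intensity $n/j$, and these $j$ processes are independent. If $Z_i$ is the $(B^d\cap E_i)$-cell of the $i$th process, then $Z_{B^d}^{(n)}=Z_1\times\dots\times Z_j$. After a dilatation, $Z_i$ is the cell of a ball of radius $1/j$ in a process of intensity $n$. By the quoted result, $\bE f_{d_i-1}(Z_i)$ has the order $n^{(d_i-1)/(d_i+1)}=n^{d_i/6}$.

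In dimensions two and three, Euler's relation gives $f_{k_i}(Z_i)\ge\frac12f_{d_i-1}(Z_i)$ for $0\le k_i<d_i$. Every integer $k$ with $0\le k\le\lfloor2d/3\rfloor=d-j$ is a sum $k_1+\dots+k_j$ of such numbers. Products of faces are faces, so independence yields
$$ \bE f_k(Z_{B^d}^{(n)})\ge\prod_{i=1}^j\bE f_{k_i}(Z_i)\ge c\,n^{d/6} $$
for all large $n$.
\end{proof}

The same construction shows that the worst-case exponent of $f_{d-j}$ is at least the maximum of $\sum_{i=1}^j(d_i-1)/(d_i+1)$ over all positive integers with $d_1+\dots+d_j=d$. By (\ref{1.1}) and Theorem \ref{T1}, this is the exact value for $j=1$ and for $d/3\le j\le d/2$. We conjecture that it is also the exact value for $1<j<d/3$.

\end{document}
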